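# A short proof of the Güneysu–Pigola $L^p$-interpolation inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Güneysu and Pigola proved that $\|\nabla u\|_p^p\le\|u\Delta_pu\|_1$ for smooth $L^p$ functions on a complete Riemannian manifold. We prove this in a few lines, with no absorption argument and no small parameter. The same argument gives their global regularity theorem for the Poisson equation, without semigroup theory or global approximation theorems.

## 1. Statements and previous work

Throughout, $M$ is a connected, complete Riemannian manifold without boundary. Functions are real-valued, integrals use the Riemannian volume, and $0\cdot\infty=0$. As in [GP],
$$\Delta u=-\operatorname{div}\nabla u,\qquad \Delta_pu=-\operatorname{div}\big(|\nabla u|^{p-2}\nabla u\big).$$

The main theorem of [GP] is the following.

**Theorem 1.** *Let $2\le p<\infty$ and $u\in C^\infty(M)\cap L^p(M)$. Then*
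$$\|\nabla u\|_p^p\le\|u\Delta_pu\|_1\in[0,\infty].\tag{1}$$
*Moreover, if $a_i,b_i\in[1,\infty]$ and $\sum_{i=1}^3 1/a_i=\sum_{i=1}^3 1/b_i=1$, then*
$$\|\nabla u\|_p^p\le\|u\|_{a_1}\|\nabla u\|_{(p-2)a_3}^{p-2}\|\Delta u\|_{a_2}+(p-2)\|u\|_{b_1}\|\nabla u\|_{(p-2)b_3}^{p-2}\|\nabla^2u\|_{b_2}.\tag{2}$$

Here $\|\nabla u\|_{(p-2)c}^{p-2}$ stands for $\big\||\nabla u|^{p-2}\big\|_c$, which also makes sense for $p=2$.

We also prove the second theorem of [GP], which its authors call their main motivation. Put
$$\mathcal D_p=\{u\in L^p(M):\Delta u\in L^p(M)\text{ as a distribution}\}.$$
One says that $M$ satisfies $CZ(p)$ if $\|\nabla^2u\|_p\le C_1\|\Delta u\|_p+C_2\|u\|_p$ for all $u\in C_c^\infty(M)$.

**Theorem 2.** *Let $1<p<\infty$ and $u\in\mathcal D_p$.*

*(a) If $p>2$, assume also that $\nabla^2u\in L^p$. Then, with $c_p=\max\{1,\frac1{p-1}\}$,*
$$\|\nabla u\|_p^2\le c_p\|u\|_p\|\Delta u\|_p+(p-2)_+\|u\|_p\|\nabla^2u\|_p<\infty.\tag{3}$$

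*(b) If $M$ satisfies $CZ(p)$, then*
$$\|\nabla u\|_p+\|\nabla^2u\|_p\le C(p,C_1,C_2)\,\big(\|u\|_p+\|\Delta u\|_p\big).$$

Part (b) contains [GP, Theorem 2(b)]. That result assumes in addition the existence of Hessian cut-off functions, which forces completeness. It concludes that $\nabla u\in L^p$ if and only if $\nabla^2u\in L^p$, and that the estimate holds in that case. The stronger form above is also known; see [P] and [MMPV, §2].

### The simplest previous proofs

For Theorem 1, the simplest proof I know of is the original Caccioppoli argument [GP, §3]. It takes cut-off functions $\psi_k$ with $\|\nabla\psi_k\|_\infty\to0$ and tests against $\psi_k^pu$. It splits the cross term by Young's inequality with a parameter $\varepsilon$ and absorbs one part into the left side. Absorption spoils the constant, which is recovered by letting first $k\to\infty$ and then $\varepsilon\to0$.

For Theorem 2(a) with $p<2$, [GP] combines an inequality of Coulhon and Duong [CD] with Milatovic's theorem that $C_c^\infty(M)$ is dense in $\mathcal D_p$ [GP, Appendix A]. The latter rests on Strichartz's semigroup generation theorem [S]. Honda, Mari, Rimoldi and Veronelli [HMRV, Lemma 1.6] gave a simpler proof, with the constant $1/(p-1)$. It avoids [CD], but still uses Milatovic's theorem and a Meyers–Serrin theorem. The recent Riesz transform bound of Chen, Jiang, Li and Li [CJLL] strengthens [CD], using heavier tools.

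### What is new

The contribution is the proofs. The observation behind them is that **nothing needs to be absorbed**. Where the cut-off equals 1, there is no cross term. Everywhere else, the whole integrand is bounded below by $-p^p|u|^p$, however large $\nabla u$ may be. The error is therefore a tail of the convergent integral $\int|u|^p$.

For Theorem 1, this removes the parameter, the absorption, the double limit and the need for cut-offs with small gradient. The constant 1 appears at once.

For Theorem 2, the argument applies directly to distributional solutions. The only elliptic theory it needs is local regularity. Milatovic's density theorem becomes a consequence instead of an input.

### Borrowed ideas

The test function is that of [GP], and cut-offs built from the distance go back to Gaffney [G]. For $p=2$, a lower bound like ours follows from the classical identity $(\nabla u,\nabla(\varphi^2u))=|\nabla(\varphi u)|^2-u^2|\nabla\varphi|^2$. In §3, the multiplier $|u|^{p-2}u$ is classical [Y, S], the weighted Hölder step is as in [HMRV], and the duality step follows [S].

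## 2. Proof of Theorem 1

For $s,t\ge0$ and $p>1$ we have $t^{p-1}s\le\max\{t,s\}^p\le t^p+s^p$. Thus
$$t^p-t^{p-1}s\ge-s^p.\tag{$*$}$$

Fix $o\in M$, let $B_R$ be the open ball of radius $R$ about $o$, and put
$$\varphi=\min\{1,(R+1-d(o,\cdot))_+\}.$$
This function is 1-Lipschitz and equals 1 on $B_R$. It has compact support because $M$ is complete.

**Proof of (1).** Integrate the $C^1$ field $|\nabla u|^{p-2}\nabla u$ by parts against the compactly supported Lipschitz function $\varphi^pu$:
$$\|u\Delta_pu\|_1\ge\int\varphi^pu\,\Delta_pu=\int\Big(\varphi^p|\nabla u|^p+p\varphi^{p-1}u|\nabla u|^{p-2}(\nabla u,\nabla\varphi)\Big).$$
On $B_R$ the last integrand equals $|\nabla u|^p$. Elsewhere it is at least $-p^p|u|^p$, by $(*)$ with $t=\varphi|\nabla u|$ and $s=p|u|$. Hence
$$\int_{B_R}|\nabla u|^p\le\|u\Delta_pu\|_1+p^p\int_{M\setminus B_R}|u|^p.$$
Let $R\to\infty$. ∎

**Proof of (2).** This step is as in [GP]. Where $\nabla u\ne0$, put $e=\nabla u/|\nabla u|$. The chain rule gives
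$$\Delta_pu=|\nabla u|^{p-2}\big(\Delta u-(p-2)\nabla^2u(e,e)\big).$$
At critical points, $\Delta_pu=0$ if $p>2$, and $\Delta_pu=\Delta u$ if $p=2$. So at every point
$$|u\Delta_pu|\le|\nabla u|^{p-2}Q,\qquad Q:=|u|\big(|\Delta u|+(p-2)|\nabla^2u|\big).\tag{4}$$
Insert this in (1) and apply Hölder's inequality to each of the two terms. ∎

This completes the proof of Theorem 1.

## 3. Proof of Theorem 2

### 3.1. The same argument for a general vector field

Let $X$ be a locally integrable vector field, let $F\ge0$ be measurable, and let $h\in L^1_{\rm loc}$. We say that $\operatorname{div}X\ge F-h$ *weakly* if
$$\int\eta h\ge\int\big(\eta F+(X,\nabla\eta)\big)\tag{5}$$
for every compactly supported Lipschitz function $\eta\ge0$.

**Lemma.** *Let $1<r<\infty$. Let $g,v:M\to[0,\infty)$ be measurable, with $v\in L^r$, and let $h\in L^1$. If $|X|\le g^{r-1}v$ and $\operatorname{div}X\ge g^r-h$ weakly, then $\int g^r\le\int h$.*

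*Proof.* Take $\eta=\varphi^r$ in (5). On $B_R$ the right-hand integrand equals $g^r$. Elsewhere it is at least $-r^rv^r$, by $(*)$ with exponent $r$, $t=\varphi g$ and $s=rv$. Hence
$$\int_{B_R}g^r\le\int\varphi^rh+r^r\int_{M\setminus B_R}v^r.$$
Let $R\to\infty$. ∎

### 3.2. Two vector fields

Suppose first that $u$ is smooth.

For $p\ge2$, the weighted AM–GM inequality gives $|\nabla u|^{p-2}Q\le(1-\frac2p)|\nabla u|^p+\frac2pQ^{p/2}$. Since $\operatorname{div}(u|\nabla u|^{p-2}\nabla u)=|\nabla u|^p-u\Delta_pu$, it follows from (4) that
$$\operatorname{div}\Big(\frac p2\,u|\nabla u|^{p-2}\nabla u\Big)\ge|\nabla u|^p-Q^{p/2}.\tag{A}$$

For any $p>1$, put $w=(|u|+\delta)^{p-2}$. Here $\delta>0$ if $p<2$, and $\delta=0$ if $p\ge2$ (with $w=1$ for $p=2$). The function $\beta(t)=t(|t|+\delta)^{p-2}$ is $C^1$ and satisfies
$$|\beta(t)|\le|t|^{p-1},\qquad \beta'(t)\ge(p-1)(|t|+\delta)^{p-2}.$$
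For $p\ge2$ these are equalities, and for $p<2$ one has $\beta'(t)=(|t|+\delta)^{p-3}((p-1)|t|+\delta)$. As $wu=\beta(u)$, we get
$$\operatorname{div}(wu\nabla u)\ge(p-1)w|\nabla u|^2-wu\Delta u.\tag{B}$$

**Both inequalities hold weakly for every $u\in\mathcal D_p$.** We use standard interior regularity [T, Ch. XI]: if $1<p<\infty$ and $u,\Delta u\in L^p_{\rm loc}$, then $u\in W^{2,p}_{\rm loc}$.

Fix $\eta$ and write $Ju=(u,\nabla u,\nabla^2u)$. Mollifying in finitely many charts gives smooth $u_j$ with $Ju_j\to Ju$ in $L^p(\operatorname{supp}\eta)$. Along a subsequence, the convergence holds almost everywhere and is dominated by an $L^p$ function.

In both (A) and (B), the quantities $X,F,h$ are continuous functions of $Ju$, with $F\ge0$ and $|X|+|h|\le C|Ju|^p$. So (5) passes from $u_j$ to $u$, by dominated convergence for $X$ and $h$ and by Fatou's lemma for $F$.

### 3.3. Part (a)

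**The case $p\ge2$.** By Hölder's inequality,
$$\|Q\|_{p/2}\le\|u\|_p\big(\|\Delta u\|_p+(p-2)\|\nabla^2u\|_p\big)<\infty.$$
Apply the Lemma to (A) with $r=p$, $g=|\nabla u|$, $v=\frac p2|u|$ and $h=Q^{p/2}$. It gives $\|\nabla u\|_p^2\le\|Q\|_{p/2}$, which proves (3).

(To deduce (3) from (2) by cancelling $\|\nabla u\|_p^{p-2}$, one would first have to show that this norm is finite. The Lemma gives finiteness and the bound together.)

**A weighted estimate for all $p>1$.** Apply the Lemma to (B) with
$$r=2,\qquad g^2=(p-1)w|\nabla u|^2,\qquad v^2=\frac{wu^2}{p-1},\qquad h=wu\Delta u.$$
Here $|X|=gv$. Since $w|u|\le|u|^{p-1}$, we have $v\in L^2$ and $h\in L^1$. Thus every $u\in\mathcal D_p$ satisfies
$$(p-1)\int w|\nabla u|^2\le\int wu\Delta u\le\|u\|_p^{p-1}\|\Delta u\|_p.\tag{6}$$

**The case $p<2$.** Write $|\nabla u|^p=(w|\nabla u|^2)^{p/2}w^{-p/2}$. Hölder's inequality with exponents $2/p$ and $2/(2-p)$ gives
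$$\|\nabla u\|_{L^p(B_R)}^2\le\big\||u|+\delta\big\|_{L^p(B_R)}^{2-p}\int w|\nabla u|^2.$$
Insert (6), let $\delta\to0$, and then let $R\to\infty$. This proves (3). ∎

### 3.4. Part (b)

By (6), letting $\delta\to0$ if $p<2$, we have $\int|u|^{p-1}\operatorname{sgn}(u)\,\Delta u\ge0$. Hence $\|u\|_p^p\le\int|u|^{p-1}\operatorname{sgn}(u)\,(u+\Delta u)$, and Hölder's inequality gives
$$\|u\|_p\le\|(1+\Delta)u\|_p\qquad\text{for all }u\in\mathcal D_p,\ 1<p<\infty.\tag{7}$$

Let $q=p/(p-1)$. If $z\in L^q$ annihilates $(1+\Delta)C_c^\infty(M)$, then $\Delta z=-z$. So $z\in\mathcal D_q$, and $z=0$ by (7). By the Hahn–Banach theorem, $(1+\Delta)C_c^\infty(M)$ is dense in $L^p$.

Given $u\in\mathcal D_p$, choose $u_k\in C_c^\infty(M)$ with $(1+\Delta)(u_k-u)\to0$ in $L^p$. By (7), $u_k\to u$ in $L^p$, and hence also $\Delta u_k\to\Delta u$ in $L^p$. This is Milatovic's density theorem.

Now $CZ(p)$, applied to $u_k-u_l$, shows that $\nabla^2u_k$ converges in $L^p$. The limit is the distribution $\nabla^2u$, so
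$$\|\nabla^2u\|_p\le C_1\|\Delta u\|_p+C_2\|u\|_p.$$
Part (a) therefore applies and gives
$$2\|\nabla u\|_p\le\|u\|_p+c_p\|\Delta u\|_p+(p-2)_+\|\nabla^2u\|_p.$$
These two estimates prove (b). ∎

## References

[CD] T. Coulhon, X. T. Duong, *Riesz transform and related inequalities on noncompact Riemannian manifolds*, Comm. Pure Appl. Math. 56 (2003), 1728–1751.

[CJLL] R. Chen, R. Jiang, B. Li, H.-Q. Li, *The Coulhon–Duong conjecture for the Riesz transform on complete Riemannian manifolds*, arXiv:2609.23503.

[G] M. P. Gaffney, *A special Stokes's theorem for complete Riemannian manifolds*, Ann. of Math. 60 (1954), 140–145.

[GP] B. Güneysu, S. Pigola, *$L^p$-interpolation inequalities and global Sobolev regularity results* (with an appendix by O. Milatovic), Ann. Mat. Pura Appl. 198 (2019), 83–96.

[HMRV] S. Honda, L. Mari, M. Rimoldi, G. Veronelli, *Density and non-density of $C_c^\infty\hookrightarrow W^{k,p}$ on complete manifolds with curvature bounds*, arXiv:2011.14630.

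[MMPV] L. Marini, S. Meda, S. Pigola, G. Veronelli, *$L^p$ gradient estimates and Calderón–Zygmund inequalities under Ricci lower bounds*, Rev. Mat. Iberoam. 40 (2024), 803–826; arXiv:2207.08545.

[P] S. Pigola, *Global Calderón–Zygmund inequalities on complete Riemannian manifolds*, Sémin. Théor. Spectr. Géom. 36 (2019–2021), 127–189.

[S] R. S. Strichartz, *Analysis of the Laplacian on the complete Riemannian manifold*, J. Funct. Anal. 52 (1983), 48–79.

[T] M. E. Taylor, *Pseudodifferential Operators*, Princeton University Press, 1981.

[Y] S.-T. Yau, *Some function-theoretic properties of complete Riemannian manifold and their applications to geometry*, Indiana Univ. Math. J. 25 (1976), 659–670.
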